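\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RCAo}{\mathsf{RCA_0}}
\newcommand{\WKLo}{\mathsf{WKL_0}}
\newcommand{\TT}[1]{k\text{-}\mathrm{TT}^{*}_{#1}}
\newcommand{\HCT}[1]{k\text{-}\mathrm{HCT}^{*}_{#1}}
\newcommand{\PH}{\mathrm{PH}^{*2}_{k}}
\newcommand{\WPH}{\mathrm{WPH}^{*2}_{k}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tot}{\mathrm{Tot}^{*}(\FF_k)}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\ap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
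\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the fast growing bounds\\ for the Termination Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steila and Yokoyama bounded the running time of programs which are proved to terminate by Podelski and Rybalchenko's Termination Theorem. If the transition invariant consists of $k$ relations, and the fast growing function $F_h$ bounds these relations and the size of each step, then $F_{k+h+5}$ bounds the program. Primitive recursive data give a primitive recursive bound. Their proofs rest on a theorem of Ketonen and Solovay and on conservation theorems.

We obtain these results from the finite Ramsey Theorem by a single induction which counts colors. The argument can be carried out in $\RCAo$, and it gives the bound $F_{k+\max(h,2)+1}$, whose index is optimal for $h,k\ge 2$.
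\end{abstract}

\section{Introduction}

The Termination Theorem of Podelski and Rybalchenko \cite{PR} says that a relation $R$ is well-founded whenever its transitive closure $R^+$ is covered by finitely many well-founded relations $R_0,\dots,R_{k-1}$. In \cite{SY} Steila and Yokoyama made it quantitative. Call $g$ a bound for a relation if every decreasing sequence starting from $x$ has length at most $g(x)$. Their main theorem on termination bounds comes in three forms.\footnote{Results of \cite{SY} are numbered as in the arXiv version.}
\begin{enumerate}
\item[(A)] If $R$ has a primitive recursive transition function and each $R_i$ has a primitive recursive bound, then $R$ has a primitive recursive bound \cite[Corollary 6.6]{SY}.
\item[(B)] If every step of $R$ from $x$ stays below $F_h(x)$ and $F_h$ is a bound for each $R_i$, then $F_{k+h+5}$ is a bound for $R$ \cite[Definition 7.3 and Corollary 8.8]{SY}.
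\item[(C)] Over $\RCAo$, the Termination Theorem for arbitrarily many bounded relations is equivalent to the totality of the relativized Fast Growing Hierarchy, and to the relativized Paris--Harrington Theorem for pairs \cite[Section 8.1]{SY}.
\end{enumerate}
The purpose of this paper is to derive all three from one short finite argument.

In \cite{SY}, (A) is obtained by proving termination from the Chain-AntiChain principle, and then applying the conservation theorems of Chong, Slaman and Yang \cite{CSY} and of Paris and Kirby, followed by Parsons' theorem. Both (B) and the hard direction of (C) are deduced from the theorem of Ketonen and Solovay \cite{KS} on $\alpha$-large sets. The proof of that theorem, also in Pelupessy's streamlined version \cite{Pel}, builds Erd\H{o}s--Rado trees, assigns decreasing ordinals to them, and compares these ordinals with a descent along fundamental sequences. Further estimates for the Paris--Harrington Theorem for pairs are due to Erd\H{o}s and Mills \cite{EM} and, as part of a general partition calculus for $\alpha$-large sets, to Le Hou\'erou and Patey \cite{LP}.

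There are other routes when each $R_i$ has a weight function into $\N$. In \cite{BOS1} Berardi, Oliva and Steila proved (A) for this case by computing ordinal heights of trees, and in \cite{BOS2} they analysed the Termination Theorem by bar recursion. In \cite{FFSS} Figueira, Figueira, Schmitz and Schnoebelen used their bounds for Dickson's Lemma. They pass from $\N^k$ to finite sums of powers of $\N$, set up a recursion along the multiset ordering, find a maximizing strategy for it, and locate the solution in the hierarchy. Omata and Pelupessy \cite{OP} showed how to turn bounds into weight functions along a sequence. Together, the last two results give in (B) a bound in the class $\FF_{k+h}$.

Our proof uses no ordinals, trees, large sets or conservation results. We color each pair of positions of a computation by a relation $R_i$ which covers it, and we count the colors which a position $t$ receives from an initial segment $[0,s]$. By the finite Ramsey Theorem, in any large enough set of later positions one of them receives from another a color which it does not receive from $[0,s]$. This lets us lower the count by one at the price of one level of the hierarchy. As the count lies between $1$ and $k$, the computation must stop by level $k$.

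After the definitions in Section \ref{sec:def}, this argument is given in Section \ref{sec:main}, where we prove (A) and (B). It applies to non-deterministic relations, and it needs bounds only on the transitive $R_i$-sequences. The resulting bound lies in $\FF_{k+\max(h,2)}$, which for $h\ge2$ is the class given by \cite{FFSS,OP}. In Section \ref{sec:rm} we deduce (C). In Section \ref{sec:sharp}, which is not needed for (A)--(C), we show that our index is optimal and we strengthen the converse results of \cite[Section 8.2]{SY}. We neither use nor revisit the results of \cite{SY} on the unrestricted and on the iterated Termination Theorem.

Some ingredients are borrowed. Sorting points by the colors they receive from earlier points is the classical device of Erd\H{o}s and Rado \cite{ER}. An induction hypothesis is applied to consecutive intervals in the treatment of the lexicographic order in \cite{BOS1}. The overall plan is akin to Rackoff's induction on the number of bounded coordinates \cite{Rac} and to the pigeonhole proof of Dickson's Lemma in dimension two by Berger and Schwichtenberg \cite{BS}. As far as we know, the induction on the number of colors received is new.

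\section{Bounds, $H$-bounds and the Fast Growing Hierarchy}\label{sec:def}

States are coded by natural numbers. As in \cite{SY}, $yRx$ means that the program can move from $x$ to $y$.

\begin{definition}
Let $R\subseteq\N^2$ and $g:\N\to\N$.
\begin{itemize}
\item An \emph{$R$-sequence} is a finite or infinite sequence $\ap{a_0,a_1,\dots}$ with $a_{t+1}Ra_t$ for all $t$. It is \emph{transitive} if $a_tRa_s$ for all $s<t$. Its length is the number of its terms. $R$ is \emph{well-founded} if there is no infinite $R$-sequence.
\item $R_0,\dots,R_{k-1}$ form a \emph{transition invariant} for $R$ if $R^+\subseteq R_0\cup\dots\cup R_{k-1}$, that is, if every $R$-sequence is a transitive $(R_0\cup\dots\cup R_{k-1})$-sequence.
\item $g$ is a \emph{weight function} for $R$ if $yRx$ implies $g(y)<g(x)$.
\item $g$ is a \emph{bound} for $R$ if every $R$-sequence from $x$ has length at most $g(x)$. It is an \emph{$H$-bound} if this holds for the transitive $R$-sequences.
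\item $g$ \emph{controls} $R$ if $yRx$ implies $y\le g(x)$.
\end{itemize}
\end{definition}

If $g$ is a weight function then $g+1$ is a bound, and every bound is an $H$-bound. So an $H$-bound is the weakest of the three assumptions.

We write $f^{(n)}$ for the $n$-th iterate of $f:\N\to\N$, and we put
\[
f_0=f,\qquad f_{j+1}(x)=f_j^{(x+1)}(x).
\]
Starting from $F_0(x)=x+1$ we get the fast growing functions $F_j$. Thus $F_j(0)=1$, $F_2(x)=2^{x+1}(x+1)-1$, and $f_j=F_{h+j}$ when $f=F_h$. The class $\FF_j$ is generated from $F_0,\dots,F_j$, constants, projections and addition by composition and limited recursion \cite{LW}.

A \emph{growth function} is a strictly increasing $f$ with $f(0)>0$; it satisfies $f(x)>x$. For such an $f$, induction on $j$ shows that each $f_j$ is a growth function, that $f_j\le f_{j+1}$, and that
\begin{equation}\label{eq:double}
f_j(f_j(x))\le f_{j+1}(x)\quad\text{and}\quad f^{(2^j)}(x)\le f_j(x)\qquad\text{for }x\ge1.
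\end{equation}

A set is \emph{homogeneous} for a coloring of pairs if all its pairs have the same color. We use the finite Ramsey Theorem in the following crude form, and we recall its textbook proof.

\begin{lemma}\label{lem:ramsey}
Let $b\ge2$. Every coloring of the pairs of $b^{b^2}$ points in at most $b$ colors has a homogeneous set of size $b$.
\end{lemma}
\begin{proof}
Given $b^m$ points with $m\ge1$, select one, and keep $b^{m-1}$ others which are all joined to it in one color. Repeat this $b^2$ times. Some color is used in $b$ rounds, and the points selected in those rounds form a homogeneous set.
\end{proof}

\section{Bounding via the number of colors}\label{sec:main}

Let $c$ be a coloring of the pairs $r<t$ of $\{0,\dots,L\}$ in $k$ colors. For $s<t\le L$, the set of colors which $t$ receives from $[0,s]$ is
\[
C(s,t)=\{c(r,t): r\le s\}.
\]

\begin{lemma}\label{lem:new}
Let $b\ge\max(2,k,s+1)$, and assume that every homogeneous set with minimum at most $s$ has at most $b$ elements. Then every $Y\subseteq(s,L]$ with $|Y|\ge F_2(F_2(b))$ contains $u<t$ such that $c(u,t)\notin C(s,t)$.
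\end{lemma}
\begin{proof}
Since $b^2<2^{b+1}$, we have $|Y|\ge 2^{F_2(b)}\ge 2^{b^2(b+1)}\ge b^b\cdot b^{b^2}$. The tuple $\ap{c(0,t),\dots,c(s,t)}$ takes at most $b^b$ values, so it is the same for $b^{b^2}$ elements $t$ of $Y$. Among these, Lemma \ref{lem:ramsey} gives a homogeneous set $Z$ of size $b$. Take $u<t$ in $Z$. If $c(u,t)=c(r,t)$ for some $r\le s$, then $\{r\}\cup Z$ is homogeneous and has $b+1$ elements, against the assumption.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $R_0,\dots,R_{k-1}$ form a transition invariant for $R$. Let $f\ge F_2$ be a growth function which controls $R$ and is an $H$-bound for each $R_i$. Then $x\mapsto f_k(f^{(k+2)}(x))$ is a bound for $R$.
\end{theorem}
\begin{proof}
Let $\ap{a_0,\dots,a_L}$ be an $R$-sequence with $a_0=x$. For $r<t\le L$ let $c(r,t)$ be the least $i$ such that $a_tR_ia_r$. We measure positions by the strictly increasing sequence
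\[
n_t=f^{(t+k+2)}(x).
\]
A homogeneous set with minimum $r\le s$ indexes a transitive $R_i$-sequence from $a_r$, for some $i$. Its size is therefore at most $f(a_r)\le f^{(s+1)}(x)$. So Lemma \ref{lem:new} applies with $b=f^{(s+k)}(x)\ge s+k$. As $n_s=f(f(b))\ge F_2(F_2(b))$, we get for every $s\le L$:
\begin{equation}\label{eq:star}
\text{among any $n_s$ elements of $(s,L]$ there are $u<t$ with $c(u,t)\notin C(s,t)$.}
\end{equation}

\begin{claim}
Let $j\le k$ and $s\le L$. If $f_j(n_s)\le n_L$, then there is $t\in(s,L]$ such that $n_t\le f_j(n_s)$ and $|C(s,t)|\le k-j$.
\end{claim}

We argue by induction on $j$, for all $s$ at once. If $j=0$, then $n_{s+1}=f(n_s)\le n_L$, and $t=s+1$ will do.

Assume the claim for some $j<k$, and let $f_{j+1}(n_s)\le n_L$. Starting from $t_0=s$, we choose $t_q\in(t_{q-1},L]$ for $q=1,\dots,n_s$ so that
\[
n_{t_q}\le f_j^{(q)}(n_s)\qquad\text{and}\qquad |C(t_{q-1},t_q)|\le k-j .
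\]
The induction hypothesis at $t_{q-1}$ provides such a $t_q$, because
\[
f_j(n_{t_{q-1}})\le f_j^{(q)}(n_s)\le f_{j+1}(n_s)\le n_L .
\]
By \eqref{eq:star} there are $1\le p<q\le n_s$ with $c(t_p,t_q)\notin C(s,t_q)$. Since $s<t_p\le t_{q-1}$, the set $C(t_{q-1},t_q)$ contains this color and includes $C(s,t_q)$. Hence $|C(s,t_q)|\le k-j-1$. Also $n_{t_q}\le f_{j+1}(n_s)$, so the claim is proved.

No set $C(0,t)$ is empty, so the hypothesis of the claim fails for $j=k$ and $s=0$. Thus $L+1\le n_L<f_k(n_0)=f_k(f^{(k+2)}(x))$.
\end{proof}

Statements (A) and (B) follow by choosing $f$. In the next two corollaries we may assume $k\ge2$, since for $k=1$ every $R$-sequence is a transitive $R_0$-sequence. Note that a transition function controls the relation it generates.

\begin{corollary}\label{cor:A}
Assume that $R$ is controlled by a primitive recursive function and has a transition invariant of $k\ge1$ relations with primitive recursive $H$-bounds. Then $R$ has a primitive recursive bound.
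\end{corollary}
\begin{proof}
Let $g$ be the sum of the control function and the $H$-bounds. Apply Theorem \ref{thm:main} to $f(x)=F_2(x)+\max_{y\le x}g(y)$. The functions $f$ and $f_k$ are primitive recursive.
\end{proof}

\begin{corollary}\label{cor:B}
Assume that $R$ is controlled by $F_h$ and has a transition invariant of $k\ge1$ relations with $H$-bound $F_h$. Let $m=\max(h,2)$. Then $R$ has a bound in $\FF_{k+m}$, and $F_{k+m+1}$ is a bound for $R$. In particular, so are $F_{k+h+3}$ and $F_{k+h+5}$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} with $f=F_m$ gives a bound in $\FF_{k+m}$. For $x\ge1$, it follows from \eqref{eq:double} and $k+2\le2^k$ that
\[
f_k(f^{(k+2)}(x))\le f_k(f_k(x))\le f_{k+1}(x)=F_{k+m+1}(x).
\]
From $x=0$ there is no step, since it would be a transitive $R_i$-sequence of length $2>F_h(0)$.
\end{proof}

\begin{remark}
In \cite{SY} the control hypothesis is part of the principle from which Corollary 8.8 is deduced, though it is not repeated in that corollary. It cannot be omitted. The relations $R_0=\{(y,1):y\ge2\}$ and $R_1=\{(y,x):2\le y<x\}$ are bounded by $F_0$ and their union is transitive, but the union has the sequence $\ap{1,n,n-1,\dots,2}$ for every $n\ge2$.
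\end{remark}

\section{Termination and totality in reverse mathematics}\label{sec:rm}

In this section we prove (C). Recall that $\RCAo$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction, and that it proves $\Pi^0_1$-induction and closure under primitive recursion \cite{Sim}. As usual, $f_j(x)=y$ stands for the $\Sigma^0_1$-formula which says that some finite computation by the defining equations gives this value.

A finite set $X$ is \emph{$1$-large} if $|X|>\min X$. It is \emph{weakly homogeneous} for a coloring if all its pairs of consecutive elements have the same color.

\begin{definition}[\cite{SY}]\label{def:principles}
For $k\in\N$ we consider the following statements.
\begin{itemize}
\item $\TT{\omega}$, $\TT{b}$, $\TT{H}$: a relation is well-founded if it has a transition invariant of $k$ relations with weight functions (respectively bounds, $H$-bounds).
\item $\HCT{\omega}$, $\HCT{b}$, $\HCT{H}$: a union of $k$ relations with weight functions (respectively bounds, $H$-bounds) has no infinite transitive sequence.
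\item $\PH$, $\WPH$: every coloring of the pairs of an infinite set $Y\subseteq\N$ in $k$ colors has a $1$-large homogeneous (respectively weakly homogeneous) set.
\item $\Tot$: for every growth function $f$, the functions $f_0,\dots,f_k$ are total.\footnote{In \cite{SY} the hierarchy starts from $g+1$ for an increasing $g$, and is then closed under composition and limited recursion. In $\RCAo$ these operations preserve totality. Moreover, the last step of the proof of Theorem \ref{thm:C} gives totality for arbitrary $f$.}
\end{itemize}
\end{definition}

To get from termination to totality we use the standard evaluation of the hierarchy by $k$ counters; compare the lexicographic lower bound in \cite{FFSS}. For $\bv=(v_0,\dots,v_{k-1})\in\N^k$ put
\[
f^{\bv}=f_{k-1}^{(v_{k-1})}\circ\dots\circ f_0^{(v_0)} .
\]
Write $\bu<_{\lex}\bv$ if $\bu\ne\bv$ and $u_i<v_i$ at the greatest index $i$ where they differ. If $\bv\ne\bz$ and $i$ is least with $v_i>0$, let
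\[
\bv[y]=(y,\dots,y,v_i-1,v_{i+1},\dots,v_{k-1}),
\]
so that $\bv[y]<_{\lex}\bv$. From $f_{i+1}(y)=f_i^{(y)}(f_i(y))$ we get, by induction on $i$,
\begin{equation}\label{eq:count}
f_i(y)=\bigl(f_{i-1}^{(y)}\circ\dots\circ f_0^{(y)}\bigr)(f(y)),\qquad\text{and hence}\qquad f^{\bv}(y)=f^{\bv[y]}(f(y)).
\end{equation}
In $\RCAo$ this is a $\Sigma^0_1$-induction, which shows that if the right side is defined then so is the left side, with the same value. The \emph{countdown} from $(\bv,y)$ repeats the step $(\bv,y)\mapsto(\bv[y],f(y))$ as long as $\bv\neq\bz$.

\begin{theorem}[$\RCAo$]\label{thm:C}
For every $k\ge2$, the nine statements of Definition \ref{def:principles} are equivalent.
\end{theorem}

Here $k$ is a variable of the theory. Each statement for $k$ implies the same statement for smaller $k$, so quantifying over $k$ gives (C). The first implication below is the one for which \cite{SY} needs \cite{KS}. The translations between relations and colorings are those of \cite[Section 7]{SY}.

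\begin{proof}
By the definitions, each statement with index $H$ implies the one with index $b$, which implies the one with index $\omega$. Each $\mathrm{HCT}$ statement implies the $\mathrm{TT}$ statement with the same index, and $\PH$ implies $\WPH$. So four implications remain.

\smallskip
``$\Tot\Rightarrow\HCT{H}$''. First, the proof of Theorem \ref{thm:main} goes through under this assumption. Given a growth function $f$, the map $(j,x)\mapsto f_j(x)$ for $j\le k$ exists by $\Delta^0_1$-comprehension, and each $f_j$ is a growth function by $\Pi^0_1$-induction. All other inductions, including that of the claim, are on formulas which are bounded in this map and the given finite data.

Now let $g_i$ be an $H$-bound for $R_i$, for $i<k$, and suppose that $\ap{a_t:t\in\N}$ is a transitive sequence for their union. The relations $R'_i=\{(t,s):s<t\wedge a_tR_ia_s\}$ form a transition invariant for $R'=\{(s+1,s):s\in\N\}$. The growth function
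\[
f(s)=F_2(s)+\max\{g_i(a_r):i<k,\ r\le s\}
\]
controls $R'$ and is an $H$-bound for each $R'_i$. By Theorem \ref{thm:main}, $R'$ has a bound, which is absurd.

\smallskip
``$\TT{H}\Rightarrow\PH$''. Suppose that a coloring $c$ on an infinite set $Y$ has no $1$-large homogeneous set. Then $F_0$ is an $H$-bound for each $R_i=\{(y,x)\in Y^2:x<y\wedge c(x,y)=i\}$. The union of the $R_i$ is transitive and is not well-founded, against $\TT{H}$.

\smallskip
``$\WPH\Rightarrow\HCT{\omega}$''. Let $w_i$ be a weight function for $R_i$, for $i<k$, and suppose that $\ap{a_t:t\in\N}$ is a transitive sequence for their union. The sequence
\[
y_t=t+1+\max\{w_i(a_r):i<k,\ r\le t\}
\]
is strictly increasing, so its range exists. For $s<t$, color $(y_s,y_t)$ by the least $i$ with $a_tR_ia_s$. A weakly homogeneous set with minimum $y_s$ yields an $R_i$-sequence from $a_s$ of the same size, for some $i$. So it has at most $w_i(a_s)+1\le y_s$ elements and is not $1$-large, against $\WPH$.

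\smallskip
``$\TT{\omega}\Rightarrow\Tot$''. The order $<_{\lex}$ on $\N^k$ is transitive and is covered by the $k$ relations $\{(\bu,\bv):u_i<v_i\}$, which have the coordinates as weight functions. So it is well-founded. Hence, for any $f$, the countdown from any $(\bv,y)$ reaches some $(\bz,z)$. The value $f^{\bz}(z)=z$ is defined. By \eqref{eq:count} and $\Sigma^0_1$-induction backwards along the countdown, $f^{\bv}(y)$ is defined. In particular $f_{j+1}(y)=f_j^{(y+1)}(y)$ is defined for all $j<k$ and all $y$.
\end{proof}

\section{Sharpness and a converse}\label{sec:sharp}

We return to ordinary mathematics and draw two more consequences from \eqref{eq:count}.

\subsection{Optimality of the index}

For $h,k\ge2$ Corollary \ref{cor:B} gives the bound $F_{k+h+1}$. This index cannot be lowered.

\begin{proposition}\label{prop:sharp}
Let $h,k\ge2$. There is a deterministic relation which is controlled by $F_h$, has a transition invariant of $k$ relations bounded by $F_h$, and is not bounded by $F_{k+h}$.
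\end{proposition}
\begin{proof}
Let $f=F_h$, and let $(\bv^t,y_t)$, for $t\le L$, be the countdown from $((0,\dots,0,3),1)$. Thus $y_t=f^{(t)}(1)$. Put
\[
R=\{(y_{t+1},y_t):t<L\},\qquad R_i=\{(y_t,y_s):s<t\le L\wedge v^t_i<v^s_i\}.
\]
Then $f$ controls $R$, and the $R_i$ form a transition invariant because the $\bv^t$ decrease in $<_{\lex}$. An $R_i$-sequence from $y_s$ has length at most $v^s_i+1\le\max(3,y_s)+1\le f(y_s)$. Let $z=f_k(1)=F_{k+h}(1)$. By \eqref{eq:count},
\[
f^{(L)}(1)=y_L=f_{k-1}^{(3)}(1)=f_{k-1}(z)\ge f_1(z)\ge f^{(z+1)}(1).
\]
So $L>z$, and the $R$-sequence $\ap{y_0,\dots,y_L}$ from $1$ is longer than $F_{k+h}(1)$.
\end{proof}

\subsection{From bounds to linearly bounded invariants}

By \cite[Theorems 8.9 and 8.10]{SY}, a relation bounded by $F_k$ has a transition invariant of $k+2$ relations with $H$-bound $F_0$, and with bound $F_0$ if it is deterministic. One relation can be saved, and determinism is not needed.

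\begin{theorem}\label{thm:converse}
If $R$ is bounded by $F_k$, then it has a transition invariant of $k+1$ relations which have weight functions $w_i$ with $w_i(x)\le x$, and which are therefore bounded by $F_0$.
\end{theorem}
\begin{proof}
Let $f=F_0$, and let $\rho(x)\le F_k(x)$ be the greatest length of an $R$-sequence from $x$. Let $\bv(x)$ be the $<_{\lex}$-least $\bv\in\{0,\dots,x\}^k$ such that $\rho(x)\le f^{\bv}(x+1)$. It exists, since $\bv=(x,\dots,x)$ gives $f^{\bv}(x+1)=F_k(x)$ by \eqref{eq:count}. Let $w_0(x),\dots,w_{k-1}(x)$ be the coordinates of $\bv(x)$, and let $w_k(x)=\min(x,\rho(x)-1)$. We show that the relations $\{(y,x):w_i(y)<w_i(x)\}$, for $i\le k$, cover $R^+$.

Assume $yR^+x$. Then $\rho(y)<\rho(x)$, and so $y\ne x$. If $y<x$, then $w_k(y)<w_k(x)$. If $\bv(x)=\bz$, then $\rho(x)\le x+1$, so $w_k(y)<\rho(x)-1=w_k(x)$. In the remaining case $y>x$ and $\bv(x)\ne\bz$. The entries of $\bu=\bv(x)[x+1]$ are at most $y$, and by \eqref{eq:count}
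\[
\rho(y)<\rho(x)\le f^{\bv(x)}(x+1)=f^{\bu}(x+2)\le f^{\bu}(y+1).
\]
Hence $\bv(y)\le_{\lex}\bu<_{\lex}\bv(x)$, and $w_i(y)<w_i(x)$ for some $i<k$.
\end{proof}

With the control hypothesis made explicit, we recover the characterization in \cite[Proposition 8.1]{SY}, now for non-deterministic relations throughout.

\begin{corollary}
If $R$ is controlled by a primitive recursive function, the following are equivalent.
\begin{enumerate}
\item $R$ has a primitive recursive bound.
\item $R$ has a transition invariant of finitely many relations with linear bounds.
\item $R$ has a transition invariant of finitely many relations with linear $H$-bounds.
\end{enumerate}
\end{corollary}
\begin{proof}
``$2\Rightarrow3$'' is trivial, and ``$3\Rightarrow1$'' follows from Corollary \ref{cor:A}.

``$1\Rightarrow2$''. Every unary primitive recursive function is majorized by some iterate $F_n^{(p)}$ \cite{LW}, and so by $F_{n+p}$ on positive arguments, by \eqref{eq:double}. Hence Theorem \ref{thm:converse} applies to the restriction of $R^+$ to positive states. The other pairs of $R^+$ lie in $\{(y,0):y>0\}$ or in $\{(0,x):x>0\}$, and each of these relations is bounded by the constant $2$.
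\end{proof}

\section{Open Questions}

The assumption $f\ge F_2$ in Theorem \ref{thm:main} serves only to absorb the Ramsey number in Lemma \ref{lem:new}. For this reason Corollary \ref{cor:B} does not distinguish between $h=0,1,2$.

\begin{question}
For $h\le1$, what is the least $n$ such that $F_n$ bounds every relation satisfying the hypotheses of Corollary \ref{cor:B}?
\end{question}

Steila and Yokoyama \cite[Question 10.3]{SY} ask how few linearly bounded relations suffice for a relation bounded by $F_k$. Theorem \ref{thm:converse} gives the upper estimate $k+1$, but we have not shown that it is exact.

\begin{question}
Is there, for every $k$, a relation bounded by $F_k$ which has no transition invariant of $k$ relations bounded by $F_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BOS1} S.~Berardi, P.~Oliva and S.~Steila. Proving termination with transition invariants of height $\omega$. arXiv:1407.4692, 2014.

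\bibitem{BOS2} S.~Berardi, P.~Oliva and S.~Steila. An analysis of the Podelski--Rybalchenko termination theorem via bar recursion. \emph{Journal of Logic and Computation}, doi:10.1093/logcom/exv058.

\bibitem{BS} J.~Berger and H.~Schwichtenberg. A bound for Dickson's lemma. \emph{Logical Methods in Computer Science}, 13(3:30):1--8, 2017.

\bibitem{CSY} C.~T. Chong, T.~A. Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Advances in Mathematics}, 230:1060--1077, 2012.

\bibitem{EM} P.~Erd\H{o}s and G.~Mills. Some bounds for the Ramsey--Paris--Harrington numbers. \emph{Journal of Combinatorial Theory, Series A}, 30:53--70, 1981.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proceedings of the London Mathematical Society (3)}, 2:417--439, 1952.

\bibitem{FFSS} D.~Figueira, S.~Figueira, S.~Schmitz and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's Lemma. In \emph{LICS 2011}, pages 269--278. IEEE, 2011.

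\bibitem{KS} J.~Ketonen and R.~Solovay. Rapidly growing Ramsey functions. \emph{Annals of Mathematics}, 113:267--314, 1981.

\bibitem{LP} Q.~Le Hou\'erou and L.~Patey. Partition theorems for Ketonen--Solovay largeness: Hardy-like version. arXiv:2602.08778, 2026.

\bibitem{LW} M.~H. L\"ob and S.~S. Wainer. Hierarchies of number-theoretic functions I. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 13:39--51, 1970.

\bibitem{OP} Y.~Omata and F.~Pelupessy. Dickson's lemma and weak Ramsey theory. arXiv:1512.02954, 2015.

\bibitem{Pel} F.~Pelupessy. On $\alpha$-largeness and the Paris--Harrington principle in $\mathrm{RCA}_0$ and $\mathrm{RCA}_0^*$. arXiv:1611.08988, 2016.

\bibitem{PR} A.~Podelski and A.~Rybalchenko. Transition invariants. In \emph{LICS 2004}, pages 32--41. IEEE, 2004.

\bibitem{Rac} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theoretical Computer Science}, 6:223--231, 1978.

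\bibitem{Sim} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{SY} S.~Steila and K.~Yokoyama. Reverse mathematical bounds for the Termination Theorem. \emph{Annals of Pure and Applied Logic}, 167(12):1213--1241, 2016. arXiv:1512.08622.

\end{thebibliography}

\end{document}
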